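\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\P{{\mathbb P}}
\def\K{{\mathbb K}}
\def\kK{{\mathcal K}}
\def\cF{{\mathcal F}}
\def\cE{{\mathcal E}}
\def\O{{\mathcal O}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\C{{\mathrm C}}
\def\tC{{\widetilde{\mathrm C}}}
\def\T{{\underline T}}
\def\X{{\underline X}}
\def\F{{\underline F}}
\def\u{{\underline u}}

\begin{document}
\title[Curves parameterizable by cubics and by forms of higher degree]{Rational plane curves parameterizable by cubics and by forms of higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Rees Algebra of a proper parameterization of a plane curve of degree $d$ whose inverse is given by two forms of degree $\nu$. Its minimal equations were known for $\nu\le2$. We determine them for $\nu=3$, for every pencil of cubics and in every characteristic. We also determine them for every $\nu$ when the two forms are monoids with a common vertex and $d\ge(\nu-1)(2\nu-3)$. For arbitrary $\nu$, we show that they consist of one chain of Sylvester forms together with moving curves of degree $O(\sqrt d)$. The chain starts in bounded degree exactly when the pencil defined by the inverse has genus zero.
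\end{abstract}
\maketitle

\section{Curves parameterizable by forms of a given degree}\label{s1}

The subject of this article is the way in which the inverse of a plane parameterization governs the equations of its graph. Fix an algebraically closed field $\K$ of any characteristic, and write $\T=(T_1,T_2)$, $\X=(X_1,X_2,X_3)$. Let $\u=(u_1,u_2,u_3)$ be forms of degree $d$ in $\K[\T]$, without common factors, which map $\P^1$ birationally onto a curve $\C\subset\P^2$ with irreducible equation $E(\X)$. The bihomogeneous ideal
$$\kK=\{G\in\K[\T,\X]\ :\ G(\T,\u(\T))=0\}$$
defines the Rees Algebra of $\langle u_1,u_2,u_3\rangle$. Its elements of bidegree $(i,j)$ are the \emph{moving curves} of degree $j$, and $\T$-degree $i$, that follow the parameterization. As usual, $\mu$ is the least $\T$-degree of a nonzero moving line in $\kK$.

Following Cortadellas Ben\'itez and D'Andrea \cite{CD13}, we call $\C$ \emph{parameterizable by} a pair $\F=(F_1,F_2)$ of coprime forms of degree $\nu$ in $\K[\X]$ if $(F_1:F_2)$ inverts $\u$, that is, if
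$$\cF:=T_1F_2(\X)-T_2F_1(\X)\in\kK .$$
If $G=G_1T_1+G_2T_2$ lies in $\kK_{i,j}$, then $G_1F_1+G_2F_2$ lies in $\kK_{i-1,j+\nu}$. We call it a \emph{Sylvester form} of $G$.

Minimal generators of $\kK$ are known for $\nu=1$ (\cite{CHW08,Bus09,CD10}). For $\nu=2$ they are given by \cite[Theorems 5.3 and 5.5]{CD13}: besides $\cF$ and the moving lines, one needs only the iterated Sylvester forms of a single moving line or moving conic. Later work imposes conditions of other kinds. Complete answers exist for $\mu=2$ (\cite{Bus09,CD14,KPU17}) and for monomial curves (\cite{CD15}), and sextics are treated in \cite{KPU17}. Madsen \cite{Mad15} found all the minimal generators of $\T$-degree at least $\mu$; see also \cite{KPU17,CCD18}, and the survey \cite{DAn13}. To our knowledge, the following questions, which come from \cite[Section 6]{CD13}, have remained open.
\begin{itemize}
\item What are the minimal generators of $\kK$ when $\nu=3$?
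\item Can they be produced from moving curves of low degree, as for conics?
\item What happens for an arbitrary $\nu$, when $d\gg\nu$?
\end{itemize}

We assume throughout that $\nu\ge2$ and $d\ge2\nu$. For $\nu=3$ this leaves out only curves with $\mu\le2$. Two integers play the main role. With $J=\langle F_1,F_2\rangle\subset\K[\X]$, they are
$$s:=\max\{i\ :\ E\in J^i\},\qquad \delta:=d-\nu s .$$

In Section \ref{s2} we estimate $\delta$. For fixed $\nu$, it is bounded if the pencil spanned by $F_1,F_2$ has genus zero, and has order exactly $\sqrt d$ otherwise.

In Section \ref{s3} we extend the description of \cite{CD13} to every $\nu$. The ideal $\kK$ is minimally generated by $\cF$, a chain of $s+1$ Sylvester forms, and moving curves of degree at most $\delta+\nu-2$ (Theorem \ref{general}). In genus zero the number of generators is therefore $d/\nu+O_\nu(1)$.

Section \ref{s4} lists all the minimal generators when $F_1$ and $F_2$ have a common point of multiplicity at least $\nu-1$ and $d\ge(\nu-1)(2\nu-3)$ (Theorem \ref{monoid}). This includes the pencils of cubics with a fixed singular point.

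Section \ref{s5} treats all the other pencils of cubics. Theorem \ref{cubic} gives the number of minimal generators in each bidegree, in terms of the multiplicities of $\C$ at the base points and the reducible fibres of the pencil. This answers the first question. The answer to the second one is negative: for a general pencil, exactly $3j-1$ moving curves of degree $j$ are needed besides $\cF$, for every $j\le\sqrt{d/114}$ (Theorem \ref{many}). Section \ref{s6} says what is left open.

Several tools are borrowed. The substitution $\T\mapsto\F$ and the chain of Sylvester forms come from \cite{CD10,CD13}. The map $\theta$ of Section \ref{s4} is the one used in \cite{Mad15,CCD18}. Removing fixed components in order to study multiplication maps is a standard technique in Harbourne's work on fat points, and we use his results on anticanonical surfaces \cite{Har97}. The invariant $\mu$ of $(-1)$-curves on the plane blown up at nine points was studied in \cite{GHI}, and a section of a pencil of cubics is used in \cite{Reg26} for a question on symbolic powers.

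\section{The geometry of the pencil}\label{s2}

Let $\sigma:S\to\P^2$ be the blow-up of the $r$ base points of the pencil, infinitely near ones included. Denote with $H$ the class of a line and with $\cE_1,\dots,\cE_r$ the total exceptional divisors. Let $n_k\ge1$ and $m_k\ge0$ be the multiplicities of the general member of the pencil and of $\C$ at the $k$-th point. Then $J\O_S=\O_S(-\sum n_k\cE_k)$, and $(F_1:F_2)$ is a morphism $\pi:S\to\P^1$ whose fibres have class
$$\Phi=\nu H-\textstyle\sum n_k\cE_k .$$

The strict transform $\tC$, of class $dH-\sum m_k\cE_k$, maps birationally onto $\P^1$. So it is a section of $\pi$. Hence the generic fibre $\Gamma$ is a regular, geometrically integral curve over $\K(t)$, where $t=T_1/T_2$. We call its arithmetic genus $g$ the \emph{genus of the pencil}. From $\Phi^2=0$, $\Phi\cdot\tC=1$ and adjunction we get
\begin{equation}\label{num}
\begin{gathered}
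\textstyle\sum n_k^2=\nu^2,\qquad \sum n_km_k=\nu d-1,\\
\textstyle\sum n_k=3\nu-2+2g,\qquad \sum m_k(m_k-1)=(d-1)(d-2).
\end{gathered}
\end{equation}
In particular $r\le\nu^2$ and $g\le\nu^2$.

\begin{remark}\label{cremona}
We have $g=0$ if and only if $\Gamma\cong\P^1_{\K(t)}$, that is, if and only if the function field of $\P^2$ is $\K(F_1/F_2,z)$ for some $z$. We may then choose $z$ without a pole along $\C$. The Cremona map $(F_1/F_2:1:z)$ takes the pencil to a pencil of lines, and $\C$ to a line or a monoid curve. So genus zero is the setting of \cite[Theorem 3.8]{CD13}, with Cremona maps of any degree.
\end{remark}

Since $E\in J^s$, the exceptional divisor
\begin{equation}\label{N}
N:=\textstyle\sum(m_k-sn_k)\cE_k\ \sim\ \delta H+s\Phi-\tC
\end{equation}
is effective. As $N\cdot\Phi=\nu\delta-1$, we see that $\delta\ge1$.

\begin{proposition}\label{delta}
There is a constant $c(\nu)>0$, depending only on $\nu$, such that
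$$c(\nu)\sqrt{gd}\ \le\ \delta\ <\ \nu\left(\frac32+\sqrt{\frac{2gd}{\nu}+2+\frac r4}\ \right).$$
\end{proposition}

\begin{proof}
For a real number $\tau$ put $y_k=m_k-\tau n_k$. Expanding and using \eqref{num},
\begin{equation}\label{ident}
\textstyle\sum y_k(y_k-1)=(d-\nu\tau-1)(d-\nu\tau-2)+2g\tau .
\end{equation}

Take first $\tau=d/\nu$, and let $\lambda$ be the square root in the statement. Then \eqref{ident} reads $\sum(y_k-\frac12)^2=\lambda^2$. So $y_k\ge\frac12-\lambda$, and $m_k\ge(\frac d\nu-\lambda+\frac12)n_k$ for all $k$. Put $n+1=\lfloor\frac d\nu-\lambda+\frac12\rfloor$. We claim that $s\ge n$, and we may assume $n\geq1$. We have $E\O_S\subset J^{n+1}\O_S$, so $E$ is integral over $J^{n+1}$ at each base point.

The Brian\c con--Skoda theorem \cite{LS81} says that if $\mathfrak a$ is generated by two elements of a regular local ring, then the integral closure of $\mathfrak a^{n+1}$ lies in $\mathfrak a^n$. As $J^n$ is unmixed, we get $E\in J^n$. Thus $s\geq n>\frac d\nu-\lambda-\frac32$, which is the upper bound.

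Take now $\tau=s$, so that $N=\sum y_k\cE_k$. Let $\Theta$ be an irreducible exceptional curve of $\sigma$. If $\Theta\cdot\Phi>0$, its coefficient in $N$ lies between $0$ and $\nu\delta$. If $\Theta\cdot\Phi=0$, then $\Theta$ lies in a fibre and $N\cdot\Theta=-\tC\cdot\Theta\in\{0,-1\}$.

The curves of the second kind have a negative definite intersection matrix, so these equations determine their coefficients from the other ones. Since $r\le\nu^2$, there are finitely many possible configurations of exceptional curves. Hence $|y_k|\le c'(\nu)\delta$ for all $k$. By \eqref{ident}, $gs=O_\nu(\delta^2)$, and so $gd=\nu gs+g\delta=O_\nu(\delta^2)$.
\end{proof}

\section{The Rees Algebra for an inverse of arbitrary degree}\label{s3}

Put $R=\K[\X]$, $\m=\langle X_1,X_2,X_3\rangle\subset R$, and
$$M:=\kK/\langle\cF\rangle,\qquad I_i:=J^i:E\subset R\quad(i\ge0).$$
Let $\beta_{i,j}$ be the number of minimal generators of $M$ in bidegree $(i,j)$.

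\begin{lemma}\label{dict}
The rule $G\mapsto G(\F,\X)/E$ gives isomorphisms $M_{i,j}\cong(I_i)_{\nu i+j-d}$, under which $T_l$ acts as multiplication by $F_l$. For $i\ge1$ we have $I_i:J=I_{i-1}$ and
$$\beta_{i,j}=\dim\big(I_i/(\m I_i+JI_{i-1})\big)_{\nu i+j-d}.$$
Moreover $\kK_{1,\nu-1}=0$, and $\kK$ is minimally generated by $\cF$ and lifts of minimal generators of $M$.
\end{lemma}

\begin{proof}
As $F_1,F_2$ is a regular sequence, $\K[\T,\X]/\langle\cF\rangle$ is the Rees Algebra of $J$. Its piece of bidegree $(i,j)$ is $(J^i)_{\nu i+j}$. Also $J^i:J=J^{i-1}$ for $i\geq 1$, which gives $I_i:J=I_{i-1}$.

We have $F_l(\u)=T_l\,v$ for a nonzero form $v(\T)$ and $l=1,2$. So $G\in\kK$ if and only if $E$ divides $G(\F,\X)$, as in \cite[Proposition 4.1]{CD13}. This gives the isomorphisms and the formula.

Finally, $d\ge2\nu$ implies $\kK_{1,\nu-1}=M_{1,\nu-1}=0$ and $\kK_{0,\nu}=0$. Hence $\cF$ is a minimal generator of $\kK$.
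\end{proof}

Write $E=P_s(\F,\X)$ with $P_s$ of bidegree $(s,\delta)$. For $i=s,\dots,1$, let $P_{i-1}$ be a Sylvester form of $P_i$. Then $P_i\in\kK_{i,d-\nu i}$ and $P_i(\F,\X)=E$. In particular $P_0=E$.

\begin{theorem}\label{general}
The ideal $\kK$ has a minimal set of generators consisting of $\cF$, the forms $P_0,\dots,P_s$, and forms of bidegrees $(i,j)$ with
$$i>s\qquad\text{and}\qquad j\le\delta+\nu-2 .$$
If $s\ge1$, at most $\nu j$ of the latter have $\X$-degree $j$.
\end{theorem}

\begin{proof}
For $i\le s$ we have $I_i=R$. By Lemma \ref{dict}, $P_i$ is then the only minimal generator of $M$ of $\T$-degree $i$.

Next we show that the inclusion $J\subset I_{s+1}$ is strict. The pull-back of $P_s$ by $(\pi,\sigma):S\to\P^1\times\P^2$ has divisor $\tC+N$, with $N$ as in \eqref{N}. Since $N\cdot\Phi=\nu\delta-1>0$, some component of $N$ maps onto $\P^1\times\{x\}$ for a base point $x\in\P^2$. So all the coefficients of $P_s$, as a form in $\T$, lie in the ideal $\mathfrak p$ of $x$. As $\mathfrak p$ is associated to $J$, there is $G\notin J$ with $G\mathfrak p\subset J$. Then $GE=G\,P_s(\F,\X)\in J^{s+1}$, so $G\in I_{s+1}\setminus J$.

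The ring $R/J$ is Gorenstein of dimension one and $a$-invariant $2\nu-3$. Thus $H^1_\m(R/J)_n=0$ for $n\ge2\nu-2$. By local duality, $H^1_\m(R/I_{s+1})_n$ is dual to $((J:I_{s+1})/J)_{2\nu-3-n}$. As $J:I_{s+1}$ is a proper ideal, this vanishes for $n\ge2\nu-3$.

Let $i=s+\rho$ with $\rho\ge1$. We have $J^{\rho-1}I_{s+1}\subset I_i$. The module $R/J^{\rho-1}I_{s+1}$ has a filtration with quotients
$$(R/J)(-\nu a)^{a+1}\quad(0\le a\le\rho-2)\qquad\text{and}\qquad (R/I_{s+1})(-\nu(\rho-1))^{\rho}.$$
Since $H^1_\m$ is right exact on modules of dimension at most one, we deduce that $H^1_\m(R/I_i)_n=0$ for $n\ge\nu(\rho+1)-3$.

Now $R/I_i$ embeds, up to a shift, in $R/J^i$, so it has positive depth. Hence $I_i$ is generated in degrees at most $\nu(\rho+1)-2$. By Lemma \ref{dict}, these correspond to $\X$-degrees $j\le\nu(\rho+1)-2+d-\nu i=\delta+\nu-2$.

Assume finally that $s\ge1$ and $j\le\delta+\nu-2$, so that $j<d$. We claim that $M_{*,j}$ is a free $\K[\T]$-module. Suppose that $F_2G=F_1G'$, where $G,G'\in(I_i)_{\nu i+j-d}$ are nonzero. Then $i\ge1$, and $G=F_1G''$, $G'=F_2G''$ with $G''\in I_i:J=I_{i-1}$. So $T_1,T_2$ is a regular sequence on $M_{*,j}$, and the claim follows.

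The rank of $M_{*,j}$ is the dimension of the space of forms of degree $j$ on the plane curve $\cF=0$ over $\K(t)$ which vanish at the point $\u$. It equals $\sum_{l=1}^j\min\{l+1,\nu\}\le\nu j$.
\end{proof}

A Sylvester form of $G$ has the same image as $G$ under $\T\mapsto\F$. So $\delta$ is the least degree of a moving curve from which $E$ can be reached by Sylvester forms. Combining Theorem \ref{general} with Proposition \ref{delta}, we get the following dichotomy.

\begin{corollary}\label{dichotomy}
Fix $\nu$ and let $d$ be large.
\begin{enumerate}
\item If $g=0$, then $\kK$ has $d/\nu+O_\nu(1)$ minimal generators. Apart from the Sylvester forms $P_0,\dots,P_{s-1}$, their number and their $\X$-degrees are bounded in terms of $\nu$.
\item If $g\ge1$, then $\kK$ has $O_\nu(d)$ minimal generators. Apart from $P_0,\dots,P_{s-1}$, they have $\X$-degree $O_\nu(\sqrt d)$. The implicit equation is not an iterated Sylvester form of any moving curve of degree less than $c(\nu)\sqrt d$.
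\end{enumerate}
\end{corollary}

\section{The Rees Algebra of curves parameterizable by monoids}\label{s4}

In this section $F_1$ and $F_2$ have multiplicity at least $\nu-1$ at the point $(0:0:1)$, whose ideal is $\n=\langle X_1,X_2\rangle$. Let $m\ge0$ be the multiplicity of $\C$ at this point, and let $e=d-m$. Then
$$\u=(\alpha f_1,\alpha f_2,u_3),\qquad\deg\alpha=m,\quad\deg f_1=\deg f_2=e,$$
with $\gcd(f_1,f_2)=\gcd(\alpha,u_3)=1$. The form $p=f_2X_1-f_1X_2$ lies in $\kK_{e,1}$. Since $\C$ is not a line and $\kK_{1,1}=0$, we have $e\ge2$.

Let $A=\K[\T,w,X_3]$, where $w$ has bidegree $(-e,1)$. Define $\theta:\K[\T,\X]\to A$ by $X_1\mapsto f_1w$, $X_2\mapsto f_2w$, and put $h=u_3w-\alpha X_3\in A_{m,1}$.

The kernel of $\theta$ is $\langle p\rangle$. The map $\theta$ is onto in $\T$-degrees $i\ge e-1$, because $\langle f_1,f_2\rangle^l$ contains every form of degree at least $(l+1)e-1$. By Gauss' Lemma, $\kK=\theta^{-1}(hA)$. Hence division by $h$ gives
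\begin{equation}\label{theta}
(\kK/\langle p\rangle)_{i,j}\cong A_{i-m,j-1}\qquad\text{for }i\ge e-1 .
\end{equation}

\begin{theorem}\label{monoid}
Assume that $\nu\ge3$ and $d\ge(\nu-1)(2\nu-3)$. For $0\le i<e$ put
$$\kappa_i=\max\{0,\ (\nu-1)i+\nu-2-m\}.$$
Then $I_i=\n^{\kappa_i}$ for $0\le i<e$, and $\kK$ is minimally generated by:
\begin{enumerate}
\item the forms $\cF$ and $p$;
\item for $0\le l<\lfloor m/e\rfloor$, a form $q_l$ of bidegree $(m-le,l+1)$ with $\theta(q_l)=w^lh$;
\item for $0\le i<e$ and for each of the $\kappa_i+1$ monomials $\omega$ of degree $\kappa_i$ in $X_1,X_2$, a form $G_{i,\omega}$ of bidegree $(i,d-\nu i+\kappa_i)$ with $G_{i,\omega}(\F,\X)=\omega E$.
\end{enumerate}
\end{theorem}

The generators of $\T$-degree at least $e-1$ are in the range covered by \cite{KPU17,CD14,Mad15}. What is new is the description in all the lower $\T$-degrees.

\begin{proof}
Write $\cF=aX_3+b$, where $a,b\in\K[\T,X_1,X_2]$ have bidegrees $(1,\nu-1)$ and $(1,\nu)$. As $\cF$ is irreducible, $\theta(\cF)$ is a nonzero multiple of $h$. So
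$$a(\T,f_1,f_2)=-\gamma\alpha,\qquad b(\T,f_1,f_2)=\gamma u_3$$
for a nonzero form $\gamma(\T)$, of degree $c=(\nu-1)e+1-m$. Note that $d=\nu e+1-c$.

The resultant of $a$ and $b$ with respect to $X_1,X_2$ is a nonzero form in $\T$ of degree $2\nu-1$. It is divisible by $\gamma$, since $f_1,f_2$ are coprime. Thus $c\le2\nu-1$. If we had $m<(\nu-2)e$, then $c\ge e+2$, so $e\le2\nu-3$ and $d<(\nu-1)e\le(\nu-1)(2\nu-3)$. Therefore
\begin{equation}\label{big}
m\ge(\nu-2)e\ge e .
\end{equation}

\emph{Generators of $\T$-degree at least $e$.} By \eqref{theta} and \eqref{big}, $\kK_{e-1,1}=0$, so $p$ is a minimal generator. By \eqref{theta} again, the other minimal generators of bidegree $(i,j)$ with $i\ge e$ correspond to a basis of $(A/\langle T_1,T_2,X_3\rangle)_{i-m,j-1}$. This space is spanned by $w^{j-1}$ if $i=m-(j-1)e$, and is zero otherwise. We obtain the forms $q_l$.

\emph{The inclusion $I_i\subset\n^{\kappa_i}$.} Let $0\ne G\in\kK_{i,j}$ with $i<e$, and let $l$ be its order in $X_1,X_2$. The map $\theta$ is injective in $\T$-degree $i$, so $\theta(G)/h$ has order $l$ in $w$. The coefficient of $w^l$ in it has $\T$-degree $i-m+le\ge0$, and \eqref{big} forces $l\ge\nu-2$. Hence $G(\F,\X)\in\n^{(\nu-1)i+\nu-2}$. Since $E$ has order $m$, we get $G(\F,\X)/E\in\n^{\kappa_i}$.

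\emph{The opposite inclusion.} We start with $i=e-1$, where $\kappa_{e-1}=\max\{0,c-2\}$. By \eqref{theta},
$$\dim\kK_{e-1,j}=\sum_{l=0}^{j-1}\max\{0,(l+1)e-m\}.$$
The summands vanish for $l\le\nu-3$. For $l=\nu-2,\nu-1,\nu$ they are $\max\{0,c-1\}$, $e+c-1$ and $2e+c-1$. The multiples of $\cF$ form a subspace of dimension $0$, $e-1$, $3(e-1)$ for $j=\nu-1,\nu,\nu+1$ respectively. Thus:
\begin{itemize}
\item if $c\ge2$, then $\dim(I_{e-1})_{c-2}=\dim M_{e-1,\nu-1}=c-1$;
\item if $c=1$, then $\dim(I_{e-1})_0=\dim M_{e-1,\nu}=1$;
\item if $c=0$, then $\dim(I_{e-1})_0=\dim M_{e-1,\nu+1}=1$.
\end{itemize}
In each case $I_{e-1}=\n^{\kappa_{e-1}}$.

Suppose that $I_i=\n^{\kappa_i}$ with $i\geq1$. As $J\subset\n^{\nu-1}$ and $\kappa_i\le\kappa_{i-1}+\nu-1$, we get $\n^{\kappa_{i-1}}\subset I_i:J=I_{i-1}$. By descending induction, $I_i=\n^{\kappa_i}$ for all $i<e$.

Finally, $JI_{i-1}$ is generated in degree $\kappa_{i-1}+\nu>\kappa_i$, so it lies in $\m I_i$. By Lemma \ref{dict}, the forms $G_{i,\omega}$ are the minimal generators of $M$ of $\T$-degree $i<e$.
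\end{proof}

\section{The Rees Algebra of curves parameterizable by cubics}\label{s5}

Now let $\nu=3$, so that $d\ge6$. If $F_1$ and $F_2$ have a common singular point, Theorem \ref{monoid} applies with no further restriction. We assume from now on that they have none.

At each base point, $J$ is then of the form $\langle x,y^l\rangle$ in suitable local coordinates. So $r=9$, every $n_k$ equals $1$, and $\Phi=-K_S$. The curve $\Gamma$ is the plane cubic $\cF=0$ over $\K(t)$, and it has genus one. It need not be smooth in characteristic $2$ or $3$, and we do not use smoothness.

The powers of $\langle x,y^l\rangle$ are integrally closed, so $(J^i)_{3i+j}=H^0(S,i\Phi+jH)$. Therefore, for $i,j\ge0$,
\begin{equation}\label{sections}
M_{i,j}=H^0(S,D_{i,j}),\qquad D_{i,j}:=i\Phi+jH-\tC .
\end{equation}
Explicitly, $D_{i,j}=(3i+j-d)H-\sum(i-m_k)\cE_k$.

By adjunction, the curves of negative self-intersection on $S$ are the sections of $\pi$, which are $(-1)$-curves, and the components of reducible fibres, which are $(-2)$-curves. We will use the following case of \cite[Theorem III.1(a)]{Har97}:
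\begin{equation}\label{harb}
\text{a nef class $P$ on $S$ with $P\cdot\Phi\ge2$ is base point free.}
\end{equation}

\subsection{Restriction to the generic cubic}
For a class $D$ on $S$, let $W(D)\subset H^0(\Gamma,D)$ be the $\K(t)$-span of the restrictions of the elements of $H^0(S,D)$. We trivialize $\Phi$ on $\Gamma$ by means of $T_2$, so that $W(D-\Phi)\subset W(D)$. We write $\X\,W$ for $X_1W+X_2W+X_3W$.

\begin{lemma}\label{W}
Let $P$ be an effective class without fixed components. Exactly one of the following holds:
\begin{enumerate}
\item $P=a\Phi$ with $a\ge0$;
\item $P=kQ$, where $k\ge1$, $Q$ is the fibre class of a conic bundle $q:S\to\P^1$, and $Q\cdot\Phi=2$;
\item $P^2>0$.
\end{enumerate}
In cases {\rm(1)} and {\rm(3)}, $W(P)=H^0(\Gamma,P)$. In case {\rm(2)}, $W(P)=\operatorname{Sym}^kH^0(\Gamma,Q)$. In all cases, $\X\,W(P)=H^0(\Gamma,P+H)$.
\end{lemma}

\begin{proof}
If $P^2=0$ and $P\ne0$, then $|P|$ is base point free. By Stein factorization, $P=kQ$, where $Q$ is the class of a fibration $q:S\to\P^1$ with integral general fibre. By adjunction, $Q\cdot\Phi$ is $0$ or $2$, and in the first case $Q=\Phi$. Since $H^0(S,kQ)=\operatorname{Sym}^kH^0(S,Q)$, we get the description of $W(P)$ in (1) and (2).

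Let $P^2>0$. A divisor $Y\in|P|$ is nef and big, hence numerically connected, and so $h^0(\O_Y)=1$ by Ramanujam's lemma \cite{Ram72}. As $H^1(\O_S)=0$, we get $H^1(S,-P)=0$. By duality, $H^1(S,P-\Phi)=0$. So the bundle $\pi_*\O_S(P)$ on $\P^1$ has no summand of negative degree. It is therefore globally generated, which means that $W(P)=H^0(\Gamma,P)$.

For the last claim, recall the base point free pencil trick on $\Gamma$. If $U\subset H^0(\mathcal L)$ is a base point free pencil and $H^1(\mathcal M\otimes\mathcal L^{-1})=0$, then $U\cdot H^0(\mathcal M)=H^0(\mathcal L\otimes\mathcal M)$.

Case (1) is clear, since $X_1,X_2,X_3$ is a basis of $H^0(\Gamma,H)$. In case (2), apply the trick $k$ times with $U=H^0(\Gamma,Q)$, starting from $\mathcal M=H$.

In case (3), $P\cdot\Phi$ is positive by the Hodge index theorem. It is at least $2$ because $P$ has no base points on $\Gamma$. If $P\cdot\Phi=2$, take $U=H^0(\Gamma,P)$ and $\mathcal M=H$. If $P\cdot\Phi\ge3$ and $P|_\Gamma\not\cong H|_\Gamma$, take $U\subset H^0(\Gamma,H)$ and $\mathcal M=P$. If $P|_\Gamma\cong H|_\Gamma$, the claim says that conics cut out a complete linear system on a plane cubic, which is true.
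\end{proof}

\subsection{The minimal generators}
For an effective class $D$, denote with $P(D)$ its moving part, and with $Z(D)$ the divisor cut on $\Gamma$ by its fixed part. Then $W(D)$ is $W(P(D))$ multiplied by an equation of $Z(D)$. By Lemma \ref{W}, the dimension of $W(D)$ is
$$w(D)=\begin{cases}0&\text{if }|D|=\emptyset,\\ 1&\text{if }P(D)=a\Phi,\\ k+1&\text{if }P(D)=kQ\text{ as in Lemma \ref{W}(2)},\\ P(D)\cdot\Phi&\text{if }P(D)^2>0.\end{cases}$$

Suppose that $D-H$ is effective. We define an integer $\varepsilon(D)$ as follows. If $D-\Phi$ is not effective, $\varepsilon(D)=0$. Otherwise, let $B$ be the positive part of $Z(D-H)-Z(D-\Phi)$, and put
$$\varepsilon(D)=\begin{cases}\max\{0,\,k+1-b\}&\text{if }P(D-\Phi)=kQ\text{ as in Lemma \ref{W}(2)},\\ h^0\big(\Gamma,P(D-\Phi)-B\big)&\text{otherwise.}\end{cases}$$
Here $b$ is the least number of fibres of the double cover $q|_\Gamma$, counted with repetition, whose sum contains $B$. The divisor $B$ consists of rational points, by Remark \ref{compute} below.

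\begin{theorem}\label{cubic}
The ideal $\kK$ is minimally generated by $\cF$, $E$, and $\beta_{i,j}$ forms of each bidegree $(i,j)$ with $i,j\ge1$. For $D=D_{i,j}$,
$$\beta_{i,j}=\begin{cases}w(D)-w(D-\Phi)&\text{if }|D-H|=\emptyset,\\ w(D)-w(D-\Phi)-P(D-H)\cdot\Phi-3+\varepsilon(D)&\text{if }|D-H|\ne\emptyset.\end{cases}$$
One may take any $\beta_{i,j}$ elements of $\kK_{i,j}$ whose restrictions to $\Gamma$ form a basis of $W(D)$ modulo $W(D-\Phi)+\X\,W(D-H)$.
\end{theorem}

\begin{proof}
Fix $j$. The $\K[\T]$-module $\bigoplus_{n\in\mathbb Z}H^0(S,D_{n,j})$ is free, being the module of twisted sections of a vector bundle on $\P^1$. A homogeneous basis of it restricts to a basis of $H^0(\Gamma,D)$, and the basis elements of degree at most $n$ span $W(D_{n,j})$. By \eqref{sections}, restriction to $\Gamma$ thus induces an isomorphism
$$\big(M_{i,j}/(T_1M_{i-1,j}+T_2M_{i-1,j})\big)\otimes_\K\K(t)\ \cong\ W(D)/W(D-\Phi).$$
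It carries the span of $\m M_{i,j-1}$ onto the image of $\X\,W(D-H)$. Hence
\begin{equation}\label{quot}
\beta_{i,j}=\dim W(D)/\big(W(D-\Phi)+\X\,W(D-H)\big).
\end{equation}
With Lemma \ref{dict}, this proves the last claim and settles the case $|D-H|=\emptyset$.

Suppose that $D-H$ is effective. By Lemma \ref{W},
\begin{equation}\label{XW}
\X\,W(D-H)=H^0\big(\Gamma,D-Z(D-H)\big),
\end{equation}
and this space has dimension $P(D-H)\cdot\Phi+3$. It remains to see that its intersection with $W(D-\Phi)$ has dimension $\varepsilon(D)$.

This is clear if $D-\Phi$ is not effective. Otherwise, by \eqref{XW}, the intersection is isomorphic to the space of elements of $W(P(D-\Phi))$ that vanish on $B$. In cases (1) and (3) of Lemma \ref{W}, this is $H^0(\Gamma,P(D-\Phi)-B)$. In case (2), it is the space of binary forms of degree $k$ divisible by a fixed form of degree $b$.
\end{proof}

\begin{remark}\label{compute}
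Every term of the formula is computed in the lattice $\operatorname{Pic}(S)$ from the classes of the $(-2)$-curves.

The sections are the classes $L$ with $L^2=-1$ and $L\cdot\Phi=1$ which meet every $(-2)$-curve non-negatively. Given $D$, subtract a negative curve that meets it negatively, and repeat. Since nef classes are effective by Riemann--Roch, $D$ is effective if and only if this ends in a nef class $D'$. The subtracted curves are then fixed.

If $D'\cdot\Phi\ge2$, then $P(D)=D'$ by \eqref{harb}. If $D'\cdot\Phi=0$, then $P(D)=D'$ is a multiple of $\Phi$. If $D'\cdot\Phi=1$, then $P(D)$ is a multiple of $\Phi$, and there is one more fixed section, the one equivalent to $D'$ on $\Gamma$.

Finally, a class is trivial on $\Gamma$ if and only if it lies in the lattice spanned by $\Phi$ and the $(-2)$-curves. This determines $h^0$ on $\Gamma$ by Riemann--Roch, and also the pairs of sections that form a fibre of $q|_\Gamma$. In particular, \emph{the bidegrees of the minimal generators of $\kK$ depend only on $(d;m_1,\dots,m_9)$ and on the classes of the $(-2)$-curves.}
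\end{remark}

\subsection{General pencils}
Assume now that $S$ has no $(-2)$-curves, as is the case for a general pencil. Then every class $L$ with $L^2=-1$ and $L\cdot\Phi=1$ is a section, so the pencil parameterizes curves of arbitrarily large degree. The next result shows that their Rees Algebras are very different from those of \cite{CD13}.

\begin{theorem}\label{many}
Assume that $S$ has no $(-2)$-curves. If $j\ge1$ and $d\ge114j^2$, then $\sum_i\beta_{i,j}=3j-1$. Consequently, $\kK$ has at least $(\frac13+\frac1{76})d-O(\sqrt d)$ minimal generators.
\end{theorem}

\begin{proof}
The number $w(D_{i,j})$ is $0$ for $i=0$ and $3j-1$ for $i\gg0$. By \eqref{quot}, it is enough to show that $\X\,W(D-H)\subset W(D-\Phi)$ for every $D=D_{i,j}$. We may assume that $D_0=D-H$ is effective. Put $n=D_0\cdot\Phi=3j-4$.

Two distinct sections that meet have a nef sum. So the sections $L$ with $c_L:=-D_0\cdot L>0$ are pairwise disjoint. The class $P_0=D_0-\sum c_LL$ is effective and orthogonal to them. It is nef: a section meeting $P_0$ negatively would have to meet one of these $L$, and their sum would be a nef class negative on $P_0$. In particular,
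$$D_0^2=P_0^2-\textstyle\sum c_L^2\ge-n^2 .$$

\emph{Step 1: $D_0\cdot L\ge1$ for every section $L$ with $H\cdot L\le2$.} Suppose that $D_0\cdot L\le0$ for such an $L$. Denote with a bar the orthogonal projection onto the negative definite lattice $\langle L,\Phi\rangle^\perp$, and with $\|\cdot\|$ the norm on it. For any two classes $G,G'$,
$$G\cdot G'=(G\cdot\Phi)(G'\cdot\Phi)+(G\cdot\Phi)(G'\cdot L)+(G'\cdot\Phi)(G\cdot L)+\bar G\cdot\bar G'.$$
Writing $\xi$ for the projection of $\tC$, this gives
$$\|\bar D_0\|^2\le2n^2\le18(j-1)^2,\qquad\|\bar H\|^2=8+6H\cdot L\le20,\qquad\|\xi\|^2=2+2\,\tC\cdot L .$$
As $\xi=(j-1)\bar H-\bar D_0$, we get $\|\xi\|^2\le(\sqrt{20}+\sqrt{18})^2(j-1)^2\le76(j-1)^2$. Therefore
$$d=H\cdot\tC=\tfrac32\|\xi\|^2+H\cdot L+\bar H\cdot\xi\le114(j-1)^2+2+41(j-1)<114j^2,$$
a contradiction.

\emph{Step 2: a nef class.} By Step 1, $H\cdot L\ge3$ whenever $c_L>0$. For these sections put $c'_L=\min\{c_L,H\cdot L-1\}$, so that $c'_L\ge\min\{c_L,2\}$. Define
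$$D_1=P_0+\textstyle\sum c'_LL,\qquad Y=D_1+H-\Phi .$$

We check that $Y\cdot L\ge0$ for every section $L$. If $c_L>0$, then $Y\cdot L=H\cdot L-1-c'_L\ge0$. For any other section we have $D_1\cdot L\ge0$, which is enough if $H\cdot L\ge1$. If $H\cdot L=0$, then $D_0\cdot L\ge1$ by Step 1, hence $D_1\cdot L\ge1$.

By Mori's cone theorem \cite{Mor82}, the closed cone of curves of $S$ is generated by the sections and the pseudo-effective classes orthogonal to $\Phi$. The latter have no negative part in their Zariski decomposition, as there are no $(-2)$-curves, so they are multiples of $\Phi$. Since $Y\cdot\Phi\ge3$, the class $Y$ is nef. By \eqref{harb}, it is base point free.

\emph{Step 3: $Y^2>0$.} If not, $Y=kQ$ as in Lemma \ref{W}(2). Then $Y\cdot Q=0$, that is, $D_1\cdot Q+H\cdot Q=2$, where $H\cdot Q\ge1$. So $D_1\cdot Q\le1$ and $H\cdot Q\le2$. A singular fibre of $q$ is the sum of two sections, both of degree at most $2$, and Step 1 gives $D_0\cdot Q\ge2$. As $c'_L\ge\min\{c_L,2\}$, also $D_1\cdot Q\ge2$, a contradiction.

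By Lemma \ref{W}, $W(Y)=H^0(\Gamma,Y)$. Since $D-\Phi=Y+\sum(c_L-c'_L)L$, we conclude that
$$W(D-\Phi)\supset H^0\big(\Gamma,D-\textstyle\sum(c_L-c'_L)L\big)\supset H^0\big(\Gamma,D-\textstyle\sum c_LL\big)\supset\X\,W(D-H).$$

For the last claim, summing $3j-1$ over $j\le\sqrt{d/114}$ gives $d/76-O(\sqrt d)$ generators. Among the forms $P_0,\dots,P_s$ there are $d/3-O(\sqrt d)$ of larger $\X$-degree, by Proposition \ref{delta}.
\end{proof}

\subsection{Examples}
We take a general pencil and describe $\C$ by $(d;m_1,\dots,m_9)$. Here $s=\min m_k$, and $I_i$ is the ideal of the base points taken with multiplicities $\max\{0,i-m_k\}$.

\begin{example}
For the curve $(32;15,10^8)$ we have $s=10$ and $\delta=2$. The ideal $I_{11}$ is that of eight of the base points. By the Cayley--Bacharach theorem it agrees with $J$ up to degree $3$, and it is strictly larger. So it has a minimal generator outside $J=JI_{10}$, of degree at least $4$. This is a minimal generator of $\kK$ with $i=11$ and $j\ge3=\delta+\nu-2$. Hence the bound of Theorem \ref{general} is attained.
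\end{example}

\begin{example}
For the curve $(8;3^7,1^2)$ we have $s=1$ and $\delta=5$. Let $\ell$ be the line through the last two base points, and let $\ell,\chi$ generate the ideal of these points, with $\deg\chi=2$. Then $I_2=\langle\ell,\chi\rangle$ and $I_3=I_2^2$. Lemma \ref{dict} gives generators of bidegrees $(2,3)$, $(2,4)$, $(3,1)$, $(3,2)$, $(3,3)$.

For $j\ge3$ we have $w(D_{3,j})=3j-1$, so there are no further generators of these $\X$-degrees. The second moving line has bidegree $(5,1)$.

For $j=2$, let $D=D_{4,2}$, and let $L$ be the strict transform of $\ell$. The class $D$ is nef and big with $w(D)=5=3j-1$, and
$$D-\Phi=(2H-\cE_8-\cE_9)+L,\qquad D-H=\Phi+2L .$$
So $w(D-\Phi)=4$, $B=L$ and $\varepsilon(D)=3$. Theorem \ref{cubic} gives $\beta_{4,2}=5-4-0-3+3=1$.

Adding $\cF$, $P_0$ and $P_1$, we find ten minimal generators, of bidegrees
$$(0,8),\ (1,3),\ (1,5),\ (2,3),\ (2,4),\ (3,1),\ (3,2),\ (3,3),\ (4,2),\ (5,1).$$
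The last five are those in the range $i\geq\mu=3$ treated in \cite{Mad15}.
\end{example}

\section{Conclusions and Open Problems}\label{s6}

Theorems \ref{monoid} and \ref{cubic} complete the description of the minimal equations of the Rees Algebra of curves parameterizable by cubics. Corollary \ref{dichotomy} shows that the pattern found for conics persists in every degree exactly when the pencil has genus zero.

It is also asked in \cite[Section 6]{CD13} whether every curve parameterizable by cubics is the image of a monoid curve under a Cremona map with cubic inverse. It is not. For $d\ge7$, the pencil of degree at most $3$ that parameterizes $\C$ is unique, by \cite[Proposition 1.1]{CD13}. For such an image it has genus zero by Remark \ref{cremona}, whereas in Section \ref{s5} it has genus one.

We have not determined the exact bidegrees for all pencils of degree $\nu\ge4$. Outside the monoid case, Theorem \ref{general} only bounds the generators of $\T$-degree greater than $s$. This leaves the following questions.
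\begin{itemize}
\item In genus zero the number of these generators is bounded. Can their bidegrees be computed, for $d\gg\nu$, from the Rees Algebra of the generic member of the pencil and finitely many local data? This is what happens in Theorem \ref{monoid}.
\item For $\nu\ge4$ and genus one, the general member of the pencil is singular at some base points, and $S$ need not be relatively minimal. What replaces \eqref{sections} and Lemma \ref{W}?
\item For a general pencil of cubics, the number of minimal generators has order $d$, by Corollary \ref{dichotomy} and Theorem \ref{many}. What are the limit points of its ratio to $d$?
\end{itemize}

\end{document}
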